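\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Surface critical behavior at large orders of perturbation theory:
Surface instanton and doubling of the growth rate at the special transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large-order behavior of the perturbation series for the surface critical
exponents of the semi-infinite $n$-vector model is derived, both for the
massive theory in $d=3$ and for the $\epsilon$ expansion. Growth rates, powers
and amplitudes are obtained for the special and the ordinary transition; in the
$\epsilon$ expansion all of them have closed forms. At the special transition
an instanton bound to the surface puts the Borel singularity at exactly half
its bulk distance from the origin. At the ordinary transition the bulk distance
is retained. Conformal mapping based on the new singularity changes the
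two-loop, $d=3$ estimates of the crossover exponent from
$\Phi(n=0)\simeq0.52$ and $\Phi(n=1)\simeq0.54$ to $0.49$ and $0.48$, closer to
the Monte Carlo values $0.484$ and $0.45$.
\end{abstract}
\maketitle

Field theory yields critical exponents in the form of divergent series. For
{\it bulk} critical behavior two kinds of information on these series are
available: their first coefficients, from Feynman graphs, and the asymptotic
form of the $k$th coefficient, from instantons \cite{lip,bp,mw}. The second
locates the singularity of the Borel transform, and is the basis of the
conformal-mapping determinations of bulk exponents \cite{lgz,kp}.

For {\it surface} critical behavior \cite{hwd} we know of information of the
first kind only. Diehl and Shpot \cite{ds} extended the massive field theory in
fixed dimension to the half-space, computed the exponent functions of the
special and ordinary transitions to two loops in $d=3$, and summed them by
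Pad\'e and Pad\'e-Borel methods. They found the series for the crossover
exponent $\Phi$ to be poorly behaved. The same is true of its expansion in
$\epsilon=4-d$ \cite{dd}. Later work using the analytic bootstrap or
anti-de~Sitter space \cite{boot} is also concerned with low orders. Closest to
our subject is the work of Giombi and Khanchandani \cite{gk}, who found
instantons in models whose interaction is confined to the boundary.

In this Letter we determine the $k\to\infty$ behavior of the three series of
Ref.~\cite{ds} and of the corresponding $\epsilon$ expansions. The results are
Eqs.~(\ref{R1}), (\ref{R2}), (\ref{R3}), and (\ref{R4}) for the special
transition, and Eqs.~(\ref{R5}) and (\ref{R6}) for the ordinary one. At the
special transition the coefficients exceed those of the bulk series by a factor
$2^k$, up to powers of $k$. The consequences for $\Phi$ are shown in Table~I.
We use Lipatov's method of steepest descent in function space, with its usual
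premise that the configurations of least action dominate the discontinuity at
small negative coupling. Our formulas thus have the same standing as the bulk
results of Refs.~\cite{lip,bp,mw}. They are not theorems of constructive field
theory, and we do not prove Borel summability.

The model is defined by
\begin{equation}
{\cal H}=\int_V\Big[\tfrac12(\nabla\boldsymbol\phi)^2
+\tfrac12\tau_0\boldsymbol\phi^2+\tfrac{1}{4!}u_0|\boldsymbol\phi|^4\Big]
+\int_{\partial V}\tfrac12c_0\boldsymbol\phi^2\,,
\end{equation}
where $\boldsymbol\phi$ has $n$ components and
$V=\{{\bf x}=({\bf r},z)\mid z\ge0\}$. The field at $z=0$ is denoted by
$\boldsymbol\phi_s$. As in the bulk, results for $n=0$ follow by continuation
in $n$.

Let us first fix the rules of the calculation \cite{lip,bp}. Let $[f]_k$ be the
coefficient of $x^k$ in the series of $f(x)$, where $x$ is a coupling constant
or $\epsilon$. For $x\to0^-$ a saddle point produces an imaginary part
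${\rm Im}f(x+i0)\equiv-\delta f$. The dispersion relation
$[f]_k=\pi^{-1}\int_{x<0}dx\,x^{-k-1}\,{\rm Im}f$ then gives
\begin{equation}\label{rule}
\delta f\simeq C s^b e^{-s},\quad s=-\frac1{\alpha x}
\qquad\Longrightarrow\qquad
[f]_k\simeq\frac C\pi\,(-\alpha)^k\,\Gamma(k+b)\,.
\end{equation}
In asymptotic formulas, $\simeq$ means that the ratio of the two sides tends to
one. The Borel singularity lies at $-1/\alpha$.

Put $\lambda=-u_0>0$. Let $K$ be the free inverse propagator, including its
boundary condition, and let $\|\psi\|^2=(\psi,K\psi)$. The saddle points we need
have the form ${\bf e}\,\phi_c({\bf x})$, where ${\bf e}$ is a unit vector and
$K\phi_c=\lambda\phi_c^3/6$. Their action is
\begin{equation}\label{quot}
s=\tfrac14\|\phi_c\|^2=\frac{3}{2\lambda}\,{\cal S}[\phi_c]\,,\qquad
{\cal S}[\psi]\equiv\|\psi\|^4\Big/\!\int\psi^4\,.
\end{equation}
Hence the dominant one minimizes ${\cal S}$. With
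$M=K^{-1}\lambda\phi_c^2/6$, the longitudinal and transverse fluctuations are
governed by $1-3M$ and $1-M$. Gaussian integration gives the weight
\begin{equation}\label{weight}
dW=\frac{\pi^{n/2}}{\Gamma(n/2)}\Big(\frac{2s}{\pi}\Big)^{\frac{n-1}2}
\frac{e^{-s-\Delta{\cal H}}}
{|\det'(1-3M)|^{1/2}\,[\det'(1-M)]^{(n-1)/2}}
\prod_i\Big\|\frac{\partial\phi_c}{\partial\xi_i}\Big\|
\frac{d\xi_i}{\sqrt{2\pi}}\,.
\end{equation}
The first two factors combine the integration over ${\bf e}$ with the factor
$\frac12$ from the negative mode. The $\xi_i$ are the remaining, mutually
orthogonal, collective coordinates. Primes indicate that zero modes are omitted,
and $\Delta{\cal H}$ is the value of the one-loop counterterms. Since
$\phi_c^2\sim s$ is large, the leading contribution to a correlation function
is found by inserting ${\bf e}\phi_c$, averaging over ${\bf e}$, and
integrating with $dW$.

We begin with the special transition in $d=3$, in units where the renormalized
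mass is $m=1$. Here $K=-\nabla^2+1$ with a Neumann boundary condition, and
$c_0=O(u_0)$ is a counterterm. The following facts about the whole space are
known \cite{wein}. The equation $-\nabla^2Q+Q=Q^3$ has a unique positive,
decaying, radial solution. Up to translations and constant factors it is the
only minimizer of ${\cal S}$. The operator $-\nabla^2+1-3Q^2$ has exactly one
negative mode, which is radial, and its kernel is spanned by the
$\partial_iQ$. The operator $-\nabla^2+1-Q^2$ is nonnegative with kernel $Q$.
We shall need the integrals $I_p=\int Q^p$ and $H=\int{\bf x}^2Q^3$ over
$\mathbb R^3$, whose values are \cite{bp,mpr}
\begin{equation}\label{num}
I_1=I_3=31.6915\,,\quad I_4={\cal S}[Q]=75.5890\,,\quad
I_6=659.868\,,\quad H=13.563\,.
\end{equation}

Now extend any function on $V$ to $\mathbb R^3$ by even reflection. Both
$\|\psi\|^2$ and $\int\psi^4$ double, and therefore ${\cal S}$ doubles. It
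follows that the minimum of ${\cal S}$ on $V$ is $I_4/2$, and that it is
attained precisely when $Q$ is centered {\it on the surface}. (Such half-spikes
are familiar from nonlinear Neumann problems \cite{nt}.) The dominant saddle
point is $\phi_c=(6/\lambda)^{1/2}Q$, with {\it half} the bulk action:
\begin{equation}
s=3I_4/4\lambda\,.
\end{equation}
Its fluctuation modes are the bulk modes that are even in $z$. The negative
mode and two translation modes survive, whereas $\partial_zQ$ does not.

We normalize the renormalized coupling $u$ as in Ref.~\cite{ds}, so that
$\beta(u)=-u+u^2+\dots$ and $(n+8)u_0/48\pi=u+u^2+\dots$. Then
\begin{equation}\label{a}
\frac{3I_4}{4\lambda}=-\frac1{2au}+\frac1{2a}+O(u)\,,\qquad
a=\frac{32\pi}{(n+8)I_4}=\frac{1.32997}{n+8}\,,
\end{equation}
where $a$ is the growth rate of the bulk series. Bulk quantities have imaginary
parts of order $e^{-2s}$, which can be ignored here.

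Write the parallel Fourier transform of the bare surface propagator as
$\hat G(p)=[\kappa+c_0-\sigma(p)]^{-1}$, with $\kappa=(1+p^2)^{1/2}$. At the
special transition the normalization conditions of Ref.~\cite{ds} are
$\hat G=Z_\parallel$, $\partial\hat G/\partial p^2=-Z_\parallel/2$, and
$-Z_c\,\partial\hat G/\partial c_0=Z_\parallel$, all at $p=0$. In terms of
$\sigma=\sigma(0)$ and $\sigma'=\partial\sigma/\partial p^2|_0$ they read
\begin{equation}\label{norm}
c_0=\sigma-2\sigma'\,,\qquad Z_\parallel^{-1}=1-2\sigma'\,,\qquad
Z_c^{-1}=Z_\parallel\,(1-\partial\sigma/\partial c_0)\,.
\end{equation}
The exponent functions are
$\eta_\parallel^{\rm sp}(u)=\beta\,\partial_u\ln Z_\parallel$ and
$\eta_c^{\rm sp}(u)=\beta\,\partial_u\ln Z_c$, and
$\Phi=\nu[1+\eta^{\rm sp}_c(u^*)]$.

At coincident points the free propagator is the sum of a constant, which the
mass counterterm removes, and the image term $e^{-2z}/8\pi z$. To one-loop
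order we therefore have
\begin{equation}\label{c0}
\sigma(p)=\frac{(n+2)\lambda}{48\pi}\int_0^\infty\!\frac{dz}z\,
e^{-2(\kappa+1)z}\,,\qquad
c_0=\frac{(n+2)\lambda}{48\pi}
\Big[\int_0^\infty\!\frac{dz}z\,e^{-4z}+\frac12\Big]\,,
\end{equation}
with the image term regularized at small $z$.

The same divergence occurs in the determinants. For $t=1,3$ write
$|\det'(1-tM)|=D_t\,e^{-t\,{\rm Tr}M}$. Here
$D_t=\prod_i|1-t\mu_i|\,e^{t\mu_i}$, with vanishing factors $1-t\mu_i$ left
out. The $\mu_i$ are the eigenvalues of the bulk operator
$(-\nabla^2+1)^{-1}Q^2$, those of angular momentum $l$ being counted $l+1$ times
instead of $2l+1$ times. The product converges because this operator is of
Hilbert-Schmidt type. The traces contribute $\frac12(n+2){\rm Tr}M$ to the
exponent of (\ref{weight}). The constant part cancels against the mass
counterterm. The image part combines with the surface counterterm
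$-3c_0P(0)/\lambda$ to give $(n+2)R$, where
\begin{equation}
R=\frac1{16\pi}\Big\{\int_0^\infty\frac{dz}z
\big[e^{-2z}P(z)-e^{-4z}P(0)\big]-\frac{P(0)}2\Big\}\,,\qquad
P(z)=\int d^2r\,Q^2({\bf r},z)\,.
\end{equation}
This is finite. Thus the shift of the surface enhancement introduced in
Ref.~\cite{ds} also renormalizes the surface instanton.

For a translation mode, $K\partial_iQ=3Q^2\partial_iQ$ gives
$\|\partial_iQ\|^2=(I_6-I_4)/6$ on $V$. With $s=-1/2au$ from now on, the weight
per unit area becomes
\begin{equation}\label{W3}
W=\frac{\pi^{n/2}}{\Gamma(n/2)}\Big(\frac{2s}\pi\Big)^{\frac{n+1}2}
\frac{I_6-I_4}{3I_4}\,{\cal E}\,e^{-s}\,,\qquad
{\cal E}=\frac{e^{(n+2)R-1/(2a)}}{(D_3D_1^{n-1})^{1/2}}\,.
\end{equation}

Let $\hat Q(p)=J_0-J_2p^2/4+\dots$ be the Fourier transform of $Q({\bf r},0)$,
so that $J_p=\int d^2r\,r^pQ({\bf r},0)$. Since $6/\lambda\simeq8s/I_4$, the
instanton adds
\begin{equation}
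\delta\sigma(p)=\kappa^2\,\delta\hat G(p)
=\frac{8sW}{nI_4}\,\kappa^2\hat Q(p)^2
\end{equation}
to the self-energy. A derivative with respect to $c_0$ brings down the factor
$-\frac12\int_{\partial V}\phi_c^2=-4sP(0)/I_4$. To leading order in $s$,
Eq.~(\ref{norm}) then gives
\begin{equation}
\delta\ln Z_\parallel=2\,\delta\sigma'=-\frac{8sW}{nI_4}J_0(J_2-2J_0)\,,\qquad
\delta\ln Z_c=\frac{\partial\,\delta\sigma}{\partial c_0}
=-\frac{32s^2W}{nI_4^2}P(0)J_0^2\,.
\end{equation}
The imaginary part of $c_0$ enters these quantities only with an additional
factor $u$. The operator $\beta\,\partial_u$ multiplies them by $-s$. Applying
(\ref{rule}), we obtain our first results,
\begin{align}
[\eta_\parallel^{\rm sp}(u)]_k&\simeq{\cal N}\,J_0(J_2-2J_0)\,
(-2a)^k\,\Gamma\Big(k+\frac{n+5}2\Big)\,,\label{R1}\\
[\eta_c^{\rm sp}(u)]_k&\simeq{\cal N}\,\frac{4P(0)J_0^2}{I_4}\,
(-2a)^k\,\Gamma\Big(k+\frac{n+7}2\Big)\,,\label{R2}
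\end{align}
with
\begin{equation}
{\cal N}=\frac{2^{(n+5)/2}\,(I_6-I_4)\,{\cal E}}
{3\pi^{3/2}I_4^2\,\Gamma(1+n/2)}\,.
\end{equation}
The amplitudes are convergent expressions in the single function $Q$. We have
not evaluated them numerically, but both are strictly positive. For (\ref{R1})
this follows from the field equation in the form
$\kappa\hat Q(p)=\int_Ve^{-\kappa z+i{\bf p}\cdot{\bf r}}Q^3$, whose derivative
at $p^2=0$ gives $J_2-2J_0=\int_V(2z+r^2)e^{-z}Q^3>0$. Hence both series
eventually alternate, and they grow at {\it twice} the bulk rate. The series
that determines $\Phi$ carries one more power of $k$, in line with its poorer
behavior at two loops.

We turn to the $\epsilon$ expansion, where the amplitudes can be found in closed
form. We set $\tau_0=c_0=0$ and use minimal subtraction,
\begin{equation}
u_0=16\pi^2\mu^\epsilon g\Big[1+\frac{n+8}{3\epsilon}g+\dots\Big]\,,\qquad
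\frac1{g^*}=\frac{n+8}{3\epsilon}-\frac{3n+14}{n+8}+O(\epsilon)\,.
\end{equation}
Now $\lambda$ stands for $-16\pi^2g$, which is positive at the fixed point when
$\epsilon<0$. In $\mathbb R^4$ the minimizers of ${\cal S}$ are the multiples of
$(\rho^2+|{\bf x}-{\bf x}_0|^2)^{-1}$ \cite{at}. The reflection argument
therefore selects
\begin{equation}\label{fub}
\phi_c=\frac{\sqrt{6s}}\pi\,\frac{\rho}{\rho^2+|{\bf r}-{\bf r}_0|^2+z^2}\,,
\qquad s=\frac{8\pi^2}\lambda\,.
\end{equation}

We compute the weight at $\rho=1$, ${\bf r}_0=0$, adapting the bulk treatments
of Refs.~\cite{lip,mw}. Stereographic projection, with conformal factor
$\Omega=2/(1+{\bf x}^2)$, maps $V$ onto a unit hemisphere. There
$K=-\nabla^2+m_d^2$, with $m_d^2=d(d-2)/4$ and a Neumann condition on the
equator. The coupling becomes $u_0\Omega^{-\epsilon}$, and the instanton is the
constant $\phi_c^2=6m_d^2/\lambda$. For $\epsilon\ne0$ this constant fails to
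solve the field equation by a relative amount $O(\epsilon)$. The resulting
change of the action is $O(\epsilon^2/g)$, which is negligible at $g^*$.

In $d=4$ the eigenvalues of $K$ are $\Lambda_j=j(j+1)$, $j\ge1$, and $M=2/K$.
Counting the harmonics that are even under reflection, one finds the
multiplicities $(h_j+f_j)/2$, where
\begin{equation}
h_j=j(j+1)(2j+1)/6\,,\qquad f_j=j(j+1)/2\,.
\end{equation}
Here $h_j$ is the multiplicity on the whole sphere and $f_j$ is the trace of
the reflection $\Pi$. Three traces over the whole sphere diverge and must be
continued in $d$. The propagator is $\Gamma(d/2-1)/(4\pi^{d/2}\chi^{d-2})$,
where $\chi$ is the chordal distance. Integrating, we obtain
\begin{equation}\label{tr}
\begin{gathered}
{\rm Tr}\,K^{-1}=0\,,\qquad
{\rm Tr}\,\Pi K^{-1}\big|_{d=4}
=\frac{\Gamma(2)\Gamma(-1/2)}{8\,\Gamma(3/2)}=-\frac12\,,\\
{\rm Tr}\,K^{-2}=\frac{V_d\,\Gamma(1-\epsilon/2)^2\,\Gamma(\epsilon/2)}
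{(4\pi)^{d/2}}=\frac{V_d}{16\pi^2}\Big[\frac2\epsilon+L+O(\epsilon)\Big]\,.
\end{gathered}
\end{equation}
Here $V_d$ is the volume of the unit $d$-sphere, $L=\ln4\pi+\gamma$, and
$\gamma$ is Euler's constant. For constant coupling it follows that
$\ln|\det'(1-tM)|=\frac12(B_t+T_t)-\frac14t^2m_d^4\,{\rm Tr}K^{-2}$, with the
convergent sums
\begin{equation}
B_t=\sum_jh_j\Big[l_j+\frac{2t}{\Lambda_j}+\frac{2t^2}{\Lambda_j^2}\Big]\,,
\qquad T_t=t+\sum_jf_j\Big[l_j+\frac{2t}{\Lambda_j}\Big]\,.
\end{equation}
We have put $l_j=\ln|1-2t/\Lambda_j|$, except that $l_j=0$ for the zero modes.

To perform the sums, note that $\Lambda_j-2=(j-1)(j+2)$ and
$\Lambda_j-6=(j-2)(j+3)$, and collect the coefficient of the logarithm of each
integer $i$. Away from the ends of the range this coefficient is $2t$ for the
sum with $f_j$, and $4ti$ for the sum with $h_j$. Including the end terms, and
setting $q_1=2/3$ and $q_3=6/5$, we find up to $o(1)$
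\begin{align*}
\sum_{j\le N}f_jl_j&=t\,\big[2\ln N!-(2N+1)\ln N+N-1+\ln q_t\big]\,,\\
\sum_{j\le N}h_jl_j&=4t\sum_{i\le N}i\ln i
-t\Big[2N(N+1)+\frac{2t+1}3\Big]\ln N+\frac{2t}3(N^2-N)
+\frac{t(22t-9)}{18}+(2t-1)\ln q_t\,.
\end{align*}
The rational terms add $tN$ to the first sum and
$\frac t3(N^2+2N)+\frac{t^2}3(2\ln N+2\gamma-1)$ to the second. We now use
Stirling's formula and
$\sum_{i\le N}i\ln i=(\frac12N^2+\frac12N+\frac1{12})\ln N-\frac14N^2
+\ln A+o(1)$, where $A=1.2824\ldots$ is Glaisher's constant. This gives
\begin{equation}\label{BT}
T_t=t\ln(2\pi q_t)\,,\qquad
B_t=t\Big(4\ln A-\frac12\Big)+t^2\Big(\frac{2\gamma}3+\frac89\Big)
+(2t-1)\ln q_t\,.
\end{equation}

It remains to combine the classical action, the counterterm, and
${\rm Tr}K^{-2}$. Let $\ell$ be the mean of $\ln(\mu/\Omega)$ over the
hemisphere. The residue of the pole in ${\rm Tr}M^2$ is local and quadratic in
the coupling, so the position dependence of the coupling multiplies it by
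$1+2\epsilon\ell$. The three contributions, in the order named, add up to
\begin{equation}\label{s1}
\frac{V_dm_d^4}{32\pi^2}\Big\{-\frac{3(1-\epsilon\ell)}{2g}
+\frac{n+8}2\Big(\frac1\epsilon+\ell\Big)
-\frac{n+8}2\Big(\frac1\epsilon+2\ell+\frac L2\Big)\Big\}\,.
\end{equation}
The poles cancel. At $g=g^*$ so does $\ell$, which shows that the weight is
scale invariant. The prefactor equals
$\frac13[1-\frac\epsilon2(L+\frac13)+\dots]$, and (\ref{s1}) reduces to
$-1/2g^*+(n+8)/36$.

The four collective coordinates $\rho$ and ${\bf r}_0$ generate the modes
$\phi_cY_i$, where the $Y_i$ are the even Cartesian coordinates of the sphere.
Since $Y_i^2$ has mean $1/5$ and $\Lambda_2/\Lambda_1=3$, each mode has squared
norm $12s/5$. Collecting all factors in (\ref{weight}), we arrive at
$dW=W\,d^3r_0\,d\rho/\rho^4$, with
\begin{equation}\label{W4}
W=\frac{3^{(n-1)/2}\,X\,s^{(n+3)/2}\,e^{1/(2g^*)}}
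{\pi^{3/2}\,(2\pi)^{(n+2)/4}\,\Gamma(n/2)}\,,\qquad
X=A^{-n-2}\exp\Big[-\frac34-\frac{n+8}6\Big(\gamma+\frac34\Big)\Big]\,.
\end{equation}

As in the bulk calculation of Ref.~\cite{ghkpt}, changes of scaling dimensions
can be read off from the logarithms produced by the integral over $\rho$. We
need
\[
{\cal I}_\Delta(r)=\int\frac{d\rho\,d^3r_0}{\rho^4}\,
\frac{\rho^{2\Delta}}
{(\rho^2+r_0^2)^\Delta\,(\rho^2+|{\bf r}-{\bf r}_0|^2)^\Delta}
\]
for $\Delta=1,2$. The Fourier transforms of $(\rho^2+r^2)^{-1}$ and
$(\rho^2+r^2)^{-2}$ are $2\pi^2e^{-p\rho}/p$ and $\pi^2e^{-p\rho}/\rho$. With a
cutoff $\rho>\rho_0$ the convolutions give
\begin{align}
{\cal I}_1&=\frac{2\pi^2}r\int\frac{d\rho}{\rho^2}\arctan\frac r{2\rho}
=\frac{\pi^3}{\rho_0r}-\frac{4\pi^2}{r^2}\Big[\ln\frac r{\rho_0}+O(1)\Big]\,,\\
{\cal I}_2&=\int\frac{d\rho}\rho\,\frac{2\pi^2}{(r^2+4\rho^2)^2}
=\frac{2\pi^2}{r^4}\Big[\ln\frac r{\rho_0}+O(1)\Big]\,.
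\end{align}
A shift of $c_0$ changes the surface propagator by $-\delta c_0/4\pi r$. The
first term of ${\cal I}_1$ is thus a displacement of the special point, and it
is absent in dimensional regularization.

The free correlation functions of one component of $\boldsymbol\phi_s$ and of
$\boldsymbol\phi_s^2$ are $1/(2\pi^2r^2)$ and $n/(2\pi^4r^4)$. By (\ref{fub}),
the instanton adds $(6sW/\pi^2n)\,{\cal I}_1$ to the first and
$(36s^2W/\pi^4)\,{\cal I}_2$ to the second. At the fixed point these functions
decay as $r^{-(d-2+\eta_\parallel)}$ and $r^{-2(d-1-\Phi/\nu)}$. Matching the
logarithms yields
\begin{equation}
\delta\eta_\parallel^{\rm sp}=48\pi^2sW/n\,,\qquad
\delta(\Phi/\nu)=72\pi^2s^2W/n\,.
\end{equation}
We insert $g^*$, use $\nu=\frac12+O(\epsilon)$, and apply (\ref{rule}) with
$s=-(n+8)/6\epsilon$. The coefficients of $\epsilon^k$ are then
\begin{align}
[\eta_\parallel^{\rm sp}]_k&\simeq C_n\Big(\frac{-6}{n+8}\Big)^k\,
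\Gamma\Big(k+\frac{n+5}2\Big)\,,\label{R3}\\
[\Phi]_k&\simeq\frac34\,C_n\Big(\frac{-6}{n+8}\Big)^k\,
\Gamma\Big(k+\frac{n+7}2\Big)\,,\label{R4}
\end{align}
where
\begin{equation}
C_n=\frac{24\cdot3^{(n-1)/2}\,X}
{\sqrt\pi\,(2\pi)^{(n+2)/4}\,\Gamma(1+n/2)}\,
\exp\Big[-\frac{3n+14}{2(n+8)}\Big]\,.
\end{equation}
In particular, $C_0=0.0636$ and $C_1=0.0458$. The growth rate of the bulk
exponents is $3/(n+8)$, so it is again doubled. The powers of $k$ are the same
as in the massive scheme.

The calculation can be tested in two ways. First, we repeat it on the whole
sphere. The action is then $S=2s$, there are five collective coordinates, and
$\frac12(B_t+T_t)$ is replaced by $B_t$. The weight becomes
$W_b\,d^4x_0\,d\rho/\rho^5$ with
$W_b=3^{(n-1)/2}X^2S^{(n+4)/2}e^{1/g}/[\pi^2\Gamma(n/2)]$. From afar, a small
instanton looks like a point source of strength
$8\pi^2(12/\lambda)^{1/2}\rho\,{\bf e}$. Averaging the fourth power of this
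source over ${\bf e}$, we find that it changes $g$ by
$-432\pi^2S^2W_b/[n(n+2)]$ per unit of $\ln\rho$. Hence
\begin{equation}\label{beta}
\delta\beta=\pi C_\beta\,S^{4+n/2}e^{1/g}\,,\qquad
C_\beta=\frac{36\cdot3^{(n+1)/2}X^2}{\pi\,\Gamma(2+n/2)}\,.
\end{equation}
For every $n$ this is the amplitude of McKane, Wallace, and de Alcantara Bonfim
\cite{mw}, as given in Eqs.~(20) and (21) of Ref.~\cite{kp}.

Second, the doubling can be tested without instantons on a half-line, with
$n=1$, $\tau_0=1$, $c_0=0$, and $x=u_0/24$. Here $Q=\sqrt2/\cosh z$,
$s=-1/6x$, and $\phi_c(0)^2=3s$. The even modes give
$\det(1-3M)=\prod_{j\,\rm odd}[1-6/j(j+1)]=-\frac12$. Equations (\ref{rule})
and (\ref{weight}) then predict
\begin{equation}\label{1d}
[\langle\phi_s^2\rangle]_k\simeq(3\sqrt2/\pi)\,(-6)^k\,k!\,,
\end{equation}
whereas bulk quantities grow as $(-3)^kk!$. The transfer operator, on the other
hand, gives
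$M_i\equiv\langle\phi_s^{2i}\rangle=\int\phi^{2i}\psi_0\big/\int\psi_0$, where
$\psi_0$ is the ground state of
$-\frac12\partial_\phi^2+\frac12\phi^2+x\phi^4$. The Schr\"odinger equation
implies the moment recursion \cite{hb}
$M_{i+1}=2EM_i+2i(2i-1)M_{i-1}-2xM_{i+2}$. With the known series for the
energy $E$ \cite{bw}, it gives
$M_1=1-\frac92x+\frac{243}4x^2-\frac{9807}8x^3+\dots$. For $k=1,\dots,6$ the
exact coefficients divided by (\ref{1d}) are $0.56$, $0.62$, $0.70$, $0.76$,
$0.81$, and $0.85$, consistent with an approach to $1$ with $O(1/k)$
corrections.

The ordinary transition is different. With a Dirichlet condition the field
equation has no nonzero solution of finite action on the half-space \cite{el}.
Extension by zero shows that ${\cal S}$ is at least its bulk minimum, and this
value is approached as an instanton recedes from the surface. The growth rate
is therefore that of the bulk. To find the amplitude we must compare the direct
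contribution of distant instantons with the imaginary parts of the bulk
counterterms.

In $d=3$ the exponent function is \cite{ds}
$\eta_\parallel^{\rm ord}=2+m\partial_m\ln Z|_{u_0}
=2-(n+2)u_0/96\pi m+\dots$. Here
$Z=-2m\,\partial\hat G_\infty/\partial p^2|_0$, and $\hat G_\infty$ is the bare
propagator of the normal derivative $\partial_n\phi$. At tree level
$Z=m/\sqrt{\tau_0}$. Let $W_b$ now be the bulk weight per unit volume in
$d=3$, and put $S=3I_4/2\lambda$ and $\omega=6W_b/n\lambda$. The bulk instanton
adds $-\omega(I_1-Hq^2/6+\dots)^2$ to the two-point vertex at momentum $q$, and
$-18\omega I_1^4/[(n+2)\lambda]$ to the four-point vertex at zero momenta.
Keeping $m$ and $u$ fixed by the bulk normalization conditions requires
\begin{equation}\label{ct}
\delta\ln Z_\phi=-\tfrac13\omega I_1H\,,\qquad
\delta\tau_0=\omega\big(I_1^2+\tfrac13I_1H\big)\,,\qquad
\delta u_0=\frac{12\,S\omega I_1^4}{(n+2)I_4}\,.
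\end{equation}

For the direct contribution we treat the depth $z$ of the instanton as an
approximate collective coordinate, as is done for instanton pairs \cite{bog}.
Define $F$ by $Q\simeq Fe^{-|{\bf x}|}/4\pi|{\bf x}|$ at large distances. The
overlap with the negative image raises the action by $S\theta e^{-2z}/z$, where
$\theta=F^2/4\pi I_4$. The normal derivative at the surface has the Fourier
transform $(6/\lambda)^{1/2}Fe^{-\kappa z}$. The direct contribution to $Z$ is
thus
\begin{equation}\label{dir}
2\omega F^2\int dz\,z\,e^{-2z}\exp\big(-S\theta e^{-2z}/z\big)
=O\big(\omega\,S^{-1}\ln^2S\big)\,,
\end{equation}
because the repulsion excludes $z\lesssim\frac12\ln S$. The counterterms act at
all depths, and $\delta\ln Z=-\frac12\delta\tau_0$ dominates (\ref{dir}).

The derivative $m\partial_m$ supplies a factor $-S$. Adding the effect of
$\delta u_0$ on the one-loop term, we get
\[
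\delta\eta_\parallel^{\rm ord}
=S\omega\Big(\frac{I_1^2}2+\frac{I_1H}6-\frac{I_1^4}{8\pi I_4}\Big)\,.
\]
For the bulk function $\eta_\phi$, Eq.~(\ref{ct}) gives
$\delta\eta_\phi=\frac13S\omega I_1H$. Its coefficients
$[\eta_\phi]_k\propto(-a)^k\,\Gamma(k+3+n/2)$ are known together with their
amplitude \cite{bp}. Using (\ref{num}) we conclude that, for all $n$,
\begin{equation}\label{R5}
\lim_{k\to\infty}\frac{[\eta_\parallel^{\rm ord}(u)]_k}{[\eta_\phi(u)]_k}
=\frac12+\frac{3I_1}{2H}\Big(1-\frac{I_1^2}{4\pi I_4}\Big)=0.299\,.
\end{equation}
Thus this series does alternate eventually, although its first terms do not
\cite{ds}. By (\ref{dir}) the limit is approached slowly, with corrections of
order $k^{-1}\ln^2k$.

In the $\epsilon$ expansion the excess action is of order $S\rho^2/z^2$, so
that only instantons with $\rho\lesssim z/\sqrt S$ matter. Through their
sources they induce a term $\boldsymbol\phi^2$ with a coefficient proportional
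to $SW_b\int d\rho\,\rho^{-3}\exp(-{\rm const}\times S\rho^2/z^2)$. The
quadratic and logarithmic divergences of this integral are removed by the mass
and coupling counterterms. What remains is a potential of order
$z^{-2}S^2W_b\ln S$, which changes the exponent by $O(\delta\beta\,\ln S)$. The
displacement of the fixed point, $\delta g^*=-\delta\beta/\epsilon$, is larger
by a factor $S/\ln S$. From
$\eta_\parallel^{\rm ord}=2-(n+2)g^*/3+\dots$ \cite{hwd} and (\ref{beta}) we
therefore obtain
\begin{equation}\label{R6}
[\eta_\parallel^{\rm ord}]_k\simeq-\frac{n+2}{n+8}\,C_\beta\,
\exp\Big[-\frac{3n+14}{n+8}\Big]\Big(\frac{-3}{n+8}\Big)^k\,
\Gamma\Big(k+5+\frac n2\Big)\,.
\end{equation}

Finally, we use these results to resum the series for $\Phi$. Let
$f=f_1x+f_2x^2+\dots$ have the behavior (\ref{rule}). We divide $f_k$ by
$\Gamma(k+b')$ with the customary choice $b'=b+\frac32$ \cite{kts}. The Borel
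transform then has a square-root branch point, which the conformal map of
Ref.~\cite{lgz} unfolds. Keeping two terms in the mapped variable $w$ gives
\begin{equation}\label{res}
f\approx\frac{4f_1}{\alpha b'}\,\overline{(w+2w^2)}
+\frac{16f_2}{\alpha^2b'(b'+1)}\,\overline{w^2}\,,\qquad
w=\frac{\sqrt{1+\alpha xv}-1}{\sqrt{1+\alpha xv}+1}\,,
\end{equation}
where the bar denotes the average over $v>0$ with weight
$v^{b'-1}e^{-v}/\Gamma(b')$. Both $\alpha$ and $b'$ are fixed by (\ref{R2}) or
(\ref{R4}), so nothing is fitted.

The input from Ref.~\cite{ds} is $\eta_c^{\rm sp}=-0.2216u+0.2046u^2$ with
$u^*=1.632$ for $n=0$, and $\eta_c^{\rm sp}=-0.2954u+0.2507u^2$ with
$u^*=1.597$ for $n=1$. The three-point Gauss-Laguerre rule gives
$(\overline w,\overline{w^2})=(0.304,0.097)$ and $(0.298,0.093)$, respectively.
Hence $\eta_c^{\rm sp}\approx-0.170$ and $-0.232$. With $\nu=0.588$ and $0.630$
\cite{lgz} we obtain $\Phi\approx0.49$ and $0.48$. As Table~I shows, this
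removes more than half of the gap between the estimates of Ref.~\cite{ds} and
the simulations. Using the bulk singularity instead would give $0.51$ in both
cases.

Two terms do not permit a reliable error estimate, and the simulations remain
more precise. The same procedure applied to the expansions \cite{dd}
$\Phi/\nu=1-\epsilon/4+0.437\epsilon^2$ for $n=0$ and
$\Phi/\nu=1-\epsilon/3+0.503\epsilon^2$ for $n=1$ gives values higher by up to
$0.05$, which indicates the size of the truncation error. The asymptotic
formulas are not affected by this error. They fix the conformal map for any
further order: the singularity is to be placed at $-1/(2a)$ or $-(n+8)/6$ for
the special transition, and at $-1/a$ or $-(n+8)/3$ for the ordinary one.

\begin{table}[h]
\caption{Estimates of the crossover exponent $\Phi$ in $d=3$. All
field-theoretic entries use two-loop series. The Monte Carlo entry for $n=1$ is
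$\nu$ times the measured value of $\Phi/\nu$.}
\begin{tabular}{lll}
\hline\hline
 & $n=0$ & $n=1$\\
\hline
$\epsilon$ expansion, summed directly \cite{hwd} & 0.67 & 0.68\\
$\epsilon$ expansion, Eq.~(\ref{res}) with $\alpha=6/(n+8)$ & 0.52 & 0.53\\
Massive theory, Pad\'e-Borel \cite{ds} & 0.518 & 0.539\\
Massive theory, Eq.~(\ref{res}) with the bulk value $\alpha=a$\qquad
 & 0.51 & 0.51\\
Massive theory, Eq.~(\ref{res}) with $\alpha=2a$ & 0.49 & 0.48\\
Monte Carlo \cite{gr,mc} & 0.484 & 0.45\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
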